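\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[ruled,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\x}{\bm x}
\newcommand{\y}{\bm y}
\newcommand{\f}{\bm f}
\newcommand{\bomega}{\bm\omega}
\newcommand{\mT}{\mathcal T}
\newcommand{\dynx}{\mathrm{dyn}(\x)}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Sliding-OMP Guarantee in Super-Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\y=\sum_{i=1}^s x_i\f(\tau_i)\in\mathbb C^{2n+1}$ be a sum of $s$ complex sinusoids whose frequencies are $\Delta$-separated. Han, Huang, Wang and Zhang showed that the Sliding-OMP algorithm finds the frequencies in $s$ rounds once $n\Delta$ exceeds an absolute constant, whatever the dynamic range of the amplitudes. We give a short, self-contained proof of their theorem, with the same error bound in every round. It rests on one estimate: near each true frequency, the correlation of the residual with the dictionary is that of a one-spike problem, up to a small error. The greedy step is then a comparison of peak heights, and the sliding step is a scalar linear recursion. The argument also covers $O(s^2\log n)$ random measurements.
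\end{abstract}

\section{Introduction}

\subsection{Super Resolution}
Imaging and sensing systems often have to locate point sources from a limited band of Fourier data. In the standard model one observes
\[
\y=\sum_{i=1}^s x_i\f(\tau_i),\qquad \f(\tau)=\big(e^{2\pi j\ell\tau}\big)_{-n\le \ell\le n},
\]
and the task is to find $\tau_1,\dots,\tau_s\in\mathbb R/\mathbb Z$. Neither $s$ nor the amplitudes $x_i\in\mathbb C\setminus\{0\}$ are known. Let $\Delta$ be the smallest wrap-around distance between two frequencies ($\Delta=1$ if $s=1$), and put
\[
x_{\min}=\min_i|x_i|,\qquad \dynx=\|\x\|_\infty/x_{\min}.
\]

\subsection{OMP for sparse representation}
Orthogonal Matching Pursuit (OMP) repeatedly selects the atom best correlated with the residual and refits the data by least squares. For a finite incoherent dictionary it selects only correct atoms \cite{Tropp}. The dictionary $\{\f(\tau)\}$ is continuous, so the selected frequencies are in general slightly wrong \cite{Elvira}, and what is left of a strong spike can hide a weak one.

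One remedy is to follow a greedy stage by local optimization \cite{EW,BTA}. The guarantee in \cite{EW} needs an extra logarithmic factor in the separation. The local convergence results in \cite{TA,FC,KFL} start from the right number of spikes, and their hypotheses involve the dynamic range.

Han, Huang, Wang and Zhang \cite{HHWZ} instead refine all the frequencies found so far after every selection. They prove that this algorithm, Sliding-OMP, needs only $n\Delta>c$. To our knowledge theirs is the only earlier proof. It splits the residual into three terms by comparing two projections, and bounds these terms both globally and near the spikes. It then bounds three further terms coming from the gradient, in order to verify a ``weak regularity condition'' on an annular region. These estimates fill several appendices.

\subsection{Contributions}
We give a new proof of the main theorem of \cite{HHWZ}. The algorithm, the weighted error and the plan of alternating between localization and sliding are theirs. Our contribution is a single decoupling lemma that replaces both families of estimates and makes the regularity condition unnecessary.

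\subsubsection{The Sliding-OMP Algorithm}

\paragraph{Pre-conditioning Operation:}
Let $m=\lfloor n/2\rfloor+1$ and $\phi_\ell=\frac1m(1-|\ell|/m)_+$. The convolution $\bm\sigma=\bm\phi*\bm\phi$ is a symmetric probability vector, supported on $|\ell|\le 2m-2\le n$, with entries at most $1/m$. Multiply $\y$ and $\f(\cdot)$ entrywise by $\sqrt{\bm\sigma}$ and keep their names. Then $\f(u)^*\f(v)=K_n(u-v)$, where
\[
K_n(\tau)=\sum_\ell\sigma_\ell e^{2\pi j\ell\tau}=\Big(\frac{\sin m\pi\tau}{m\sin\pi\tau}\Big)^4
\]
is the squared Fej\'er kernel used in \cite{CF}. Write $\bm F(\bomega)$ for the matrix with columns $\f(\omega_i)$ and $\bm P(\bomega)$ for the orthogonal projection onto its range.

\begin{algorithm}[ht]
\KwIn{preconditioned $\y$, threshold $\gamma$, stepsize $\eta$, number of sliding steps $N$}
$\bomega\leftarrow()$, $\bm r\leftarrow\y$\;
\While{$\max_u|\f(u)^*\bm r|>\gamma$}{
 $\hat\omega\leftarrow$ any maximizer of $|\f(u)^*\bm r|$\;
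 $\bomega\leftarrow\mathrm{Sliding}\big((\bomega,\hat\omega),\y,\eta,N\big)$\;
 $\bm r\leftarrow(\bm I-\bm P(\bomega))\y$\;
}
\Return $\bomega$\;
\caption{Sliding-OMP \cite{HHWZ}}\label{alg-somp}
\end{algorithm}

\paragraph{Sliding Operation:}
Given a starting point $\bomega$, let $\bm w$ minimize $\|\y-\bm F(\bomega)\bm w\|_2$. Keeping $\bm w$ fixed, apply $N$ times the simultaneous update
\begin{equation}\label{eq-slide}
\omega_i\leftarrow\omega_i+\frac{\eta}{|w_i|^2}\,\partial_{\omega_i}\big(\y^*\bm P(\bomega)\y\big)\qquad\text{for all }i.
\end{equation}
We allow $N=\infty$, in which case any limit point of the iterates is returned. We write the stepsize as
\[
\eta=\frac{\theta}{2|K_n''(0)|},\qquad\text{where } |K_n''(0)|=\tfrac43\pi^2(m^2-1)\asymp n^2 .
\]

\subsubsection{Theoretical Results}

The following are Theorem~1.1 and Corollary~1.1 of \cite{HHWZ}, with the parameters of the algorithm made explicit.

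\begin{theorem}\label{thm-main}
There are absolute constants $c,C$ with the following property. Let $n\Delta>c$, put $\delta=(n\Delta)^{-4}$, and take
\[
0<\theta\le1,\qquad 0\le\gamma<\frac{x_{\min}}2,\qquad \frac2\theta\log\frac{\dynx}{\delta}\le N\le\infty .
\]
Then Algorithm~\ref{alg-somp} runs for at least $s$ rounds, and there is a permutation $T$ of $[s]$ such that the output $(\omega_1,\dots,\omega_t)$ of each round $t<s$ satisfies
\begin{equation}\label{eq-main}
\max_{i\le t}\big|x_{T(i)}(\omega_i-\tau_{T(i)})\big|\le\frac{C\delta}{n}\,\|\x(\mT_t^c)\|_\infty .
\end{equation}
Here $\mT_t=\{T(1),\dots,T(t)\}$ and $\|\x(\mT_t^c)\|_\infty=\max_{k\notin\mT_t}|x_k|$. In round $s$ the left side is at most $Ce^{-\theta N/2}x_{\min}/n$. Thus for $N=\infty$, \eqref{eq-main} also holds at $t=s$, with right side $0$.
\end{theorem}

\begin{corollary}\label{cor-main}
If $N=\infty$, Sliding-OMP stops after exactly $s$ rounds and returns $\{\tau_i\}_{i=1}^s$. For finite $N$, it stops after exactly $s$ rounds provided that also $\gamma\ge Ce^{-\theta N/2}x_{\min}$.
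\end{corollary}

\begin{remark}
The parameters agree with Propositions~2.5 and~2.6 of \cite{HHWZ}, which use a stepsize of order $n^{-2}$ and logarithmically many sliding steps. There too, the zero error in round $s$ is attained in the limit. Where the displayed definitions in \cite{HHWZ} differ from its proofs, we follow the proofs: $\bm\sigma$ is normalized to give the kernel $K_n$ above, and the residual is the projection of $\y$ rather than of the previous residual.
\end{remark}

Our analysis has two ideas.

\paragraph{One Function for All Steps:}
Let $R(u)=\f(u)^*\bm r$. The greedy step maximizes $|R|$, the least-squares fit says that $R(\omega_i)=0$, and the gradient in \eqref{eq-slide} is read off from $R'(\omega_i)$. So it is enough to approximate $R$ and $R'$ once.

\paragraph{Decoupling:}
We regard a spike not yet found as one fitted at the right location with amplitude $0$. Every spike then disturbs the others in proportion to its \emph{fitting error}, and not to its amplitude. The total disturbance is $O(\delta)$ times the largest fitting error, which is why $\dynx$ does not enter the separation condition.

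\subsection{Additional Results}
In the symmetric Bernoulli model, $y_\ell$ and $y_{-\ell}$ are observed when $B_\ell=B_{-\ell}=1$, where $B_0,\dots,B_n$ are independent Bernoulli$(p)$ variables. The algorithm is run with the weights $B_\ell\sigma_\ell/\sum_kB_k\sigma_k$, and their kernel replaces $K_n$ in the stepsize.

\begin{theorem}\label{thm-sub}
There is an absolute constant $c$ such that, if $n\Delta>c$ and $np\ge cs^2\log n$, then with probability at least $1-n^{-2}$ Theorem~\ref{thm-main} and Corollary~\ref{cor-main} hold in this model with
$\delta=(n\Delta)^{-4}+s\sqrt{\log n/(np)}$.
\end{theorem}

The second term of $\delta$ also appears in \cite[Proposition~3.3]{HHWZ}. It is absent from the wording of Theorem~1.2 there, and we do not claim that it can be removed. It does not affect exact recovery.

\subsection{Organization of the Paper}
Section~\ref{sec-main} contains the whole proof of Theorem~\ref{thm-main} and Corollary~\ref{cor-main}, using only calculus and linear algebra. Section~\ref{sec-sub} treats incomplete measurements, and Section~\ref{sec-discuss} discusses related work.

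\section{Proof of Main Results}\label{sec-main}

\paragraph{Notation:}
The symbols $O(\cdot)$, $\gtrsim$ and $\asymp$ hide absolute constants, and $O(\cdot)$ terms may be complex. A maximum over the empty set is $0$. By taking $c$ large, we assume that $m\Delta\ge4$ (so $m\ge4$) and that $\delta$ is below finitely many absolute thresholds.

From now on we measure frequencies in units of $1/m$. They lie on the circle $\mathbb R/m\mathbb Z$, where $|u|$ is the distance to $0$, and are $m\Delta$-separated. The kernel becomes $K(u)=K_n(u/m)$. With $\kappa=-K''(0)$, the update \eqref{eq-slide} keeps its form, with $\eta=\theta/(2\kappa)$.

\subsection{Concentration of the Preconditioned Kernel}

\begin{proposition}\label{prop-kernel}
The kernel has the following properties.
\begin{enumerate}
\item[(i)] $K$ is real and even, $K(0)=1$, and $|K^{(q)}|\le(4\pi)^q$ for all $q\ge0$.
\item[(ii)] $1-|K(u)|\gtrsim\min\{|u|^2,1\}$.
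\item[(iii)] If $\tau_k$ is a true frequency nearest to $u$, then
\[
\sum_{i\ne k}\max_{|v|\le1}\big|K^{(q)}(u-\tau_i+v)\big|=O(\delta),\qquad q=0,1,2.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) holds because $K(u)=\sum_{|\ell|<2m}\sigma_\ell e^{2\pi j\ell u/m}$ and $\bm\sigma$ is a symmetric probability vector.

Write $K(u)=\sin^4(\pi u)/g(u)^4$ with $g(u)=m\sin(\pi u/m)$. For $0<u\le1$, concavity of the sine gives $g(u)\ge2\sin(\pi u/2)$, so $0\le K(u)\le\cos^4(\pi u/2)\le1-u^2$. For $1\le u\le m/2$ it gives $g(u)\ge2u$, so $0\le K(u)\le1/16$. This proves (ii).

Since $g',g''=O(1)$, the bound $g(u)\ge 2u$ and the product rule show that $K,K',K''$ are $O(|u|^{-4})$ for $|u|\ge1$. Leaving out $\tau_k$, the $\ell$-th frequency on either side of $u$ is at distance at least $(\ell-\frac12)m\Delta$ from $u$. Its distance from $u+v$ is therefore at least $\ell m\Delta/4\ge1$. The sum in (iii) is thus $O\big(\sum_{\ell\ge1}(\ell m\Delta)^{-4}\big)=O(\delta)$.
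\end{proof}

By (i) and (ii), $\kappa\asymp1$ and $K'(h)=-\kappa h+O(h^2)$. We use nothing about $K$ beyond Proposition~\ref{prop-kernel}.

\subsection{Decoupling of the Residual}

A \emph{configuration} is a set $S\subseteq[s]$ together with estimates $\omega_i=\tau_i+h_i$, $i\in S$, where $|h_i|\le1$. Let $(a_i)_{i\in S}$ minimize $\|\y-\sum_{i\in S}a_i\f(\omega_i)\|_2$, and define
\[
R(u)=\f(u)^*\Big(\y-\sum_{i\in S}a_i\f(\omega_i)\Big),\qquad
\eps=\max_{i\in S}|x_ih_i|,\qquad M=\max_{k\notin S}|x_k| .
\]
So $\eps$ is the weighted error of the spikes found, and $M$ is the largest amplitude still missing.

\begin{lemma}[Decoupling]\label{lem-dec}
In any configuration, let $i\in S$, let $u$ be any point, and let $\tau_k$ be a true frequency nearest to $u$. Then
\begin{align}
a_i&=x_i+O(\eps+\delta M),\label{eq-a}\\
R'(\omega_i)&=x_iK'(h_i)+O(\delta\eps+\delta M),\label{eq-b}\\
R(u)&=\mathbf 1_{\{k\notin S\}}\,x_kK(u-\tau_k)+O(\eps+\delta M).\label{eq-c}
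\end{align}
\end{lemma}

\begin{proof}
For $i\notin S$ set $a_i=0$ and $\omega_i=\tau_i$. Then $R=\sum_{i=1}^sR_i$, where
\begin{equation}\label{eq-Ri}
R_i(u)=(x_i-a_i)K(u-\omega_i)+x_i\big[K(u-\tau_i)-K(u-\omega_i)\big].
\end{equation}
Let $\beta=\max_{i\in[s]}|x_i-a_i|$. Apply the mean value theorem to the bracket and to its derivative, and sum over $i\ne k$ using (iii). This gives
\begin{equation}\label{eq-local}
R^{(q)}(u)=R_k^{(q)}(u)+O(\delta\beta+\delta\eps),\qquad q=0,1.
\end{equation}
For $i\in S$, the frequency nearest to $\omega_i$ is $\tau_i$. The normal equations say that $R(\omega_i)=0$, while $R_i(\omega_i)=x_i-a_i+O(\eps)$ by (i). Hence
\[
x_i-a_i=O(\eps+\delta\beta),\qquad i\in S.
\]
For $i\notin S$ we have $|x_i-a_i|\le M$. So $\beta\le M+O(\eps+\delta\beta)$, and since $\delta$ is small, $\beta=O(\eps+M)$.

This proves \eqref{eq-a} and makes the error in \eqref{eq-local} $O(\delta\eps+\delta M)$. Now \eqref{eq-b} follows from $R_i'(\omega_i)=x_iK'(h_i)$. For \eqref{eq-c}, note that $R_k(u)=x_kK(u-\tau_k)$ if $k\notin S$, while $R_k(u)=O(\eps+\delta M)$ if $k\in S$, by \eqref{eq-Ri}, \eqref{eq-a} and (i).
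\end{proof}

The proof applies to any minimizer $\bm a$ and does not use $x_i\neq0$. Taking $\x=0$ in \eqref{eq-a} therefore shows that $\bm F(\bomega)$ is injective. In particular $\bm a$ is unique and depends smoothly on $\bomega$.

\subsection{Approximate Localization}

\begin{proposition}\label{prop-loc}
There is an absolute constant $\lambda_0>0$ with the following property. Suppose that a configuration has $M>0$ and $\lambda:=\eps/M+\delta\le\lambda_0$. Let $\hat\omega$ maximize $|R|$, and let $\tau_k$ be a true frequency nearest to $\hat\omega$. Then
\[
|R(\hat\omega)|\ge M/2,\qquad k\notin S,\qquad |x_k|\ge M/2,\qquad |\hat\omega-\tau_k|=O(\sqrt\lambda).
\]
\end{proposition}

\begin{proof}
The error in \eqref{eq-c} is at most $C_0\lambda M$ for an absolute $C_0$. Using \eqref{eq-c} at the frequency of a largest missing spike gives $|R(\hat\omega)|\ge(1-C_0\lambda)M$. Using it at $\hat\omega$ then gives
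\[
\mathbf 1_{\{k\notin S\}}\cdot\frac{|x_k|}{M}\cdot|K(\hat\omega-\tau_k)|\ge1-2C_0\lambda\ge\frac12 .
\]
So $k\notin S$. The other two factors are then at most $1$, so each is at least $1-2C_0\lambda$. The last claim follows from (ii).
\end{proof}

\subsection{Analysis of the Sliding Operation}

\begin{proposition}\label{prop-slide}
There are absolute constants $\rho\in(0,\frac12]$ and $A$ with the following property. Suppose that for some $L>0$ a configuration satisfies
\[
\min_{i\in S}|x_i|\ge L/2,\qquad M\le L,\qquad \eps\le\rho L .
\]
Then sliding for $N\le\infty$ steps returns a configuration on the same set $S$ with
\[
\eps\le A\delta M+e^{-\theta N/2}L .
\]
\end{proposition}

\begin{proof}
Differentiate $\y^*\bm P(\bomega)\y=\|\y\|_2^2-\|\y-\bm F(\bomega)\bm a\|_2^2$ in $\omega_i$. The terms containing derivatives of $\bm a$ vanish, because the residual is orthogonal to the columns of $\bm F(\bomega)$. What remains is $2\operatorname{Re}\big(\bar a_iR'(\omega_i)\big)$. So one sliding step replaces $h_i$ by
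\[
h_i^+=h_i+\frac\theta\kappa\operatorname{Re}\frac{\bar a_iR'(\omega_i)}{|w_i|^2}.
\]

Let $\rho$ be small and $\delta\le\rho$; the implied constants below do not depend on $\rho$. Consider any iterate with $\eps\le\rho L$. Then $|h_i|\le2\rho$ and $\eps+\delta M\le4\rho|x_i|$. By \eqref{eq-a}, $a_i=x_i(1+O(\rho))$. The same holds for $w_i$, which is the value of $a_i$ at the starting point. Combining this with \eqref{eq-b} and $K'(h)=-\kappa h+O(h^2)$, we have
\[
\frac{\bar a_i}{|w_i|^2}=\frac{1+O(\rho)}{x_i},\qquad
R'(\omega_i)=-\kappa x_ih_i+O(\rho\eps+\delta M).
\]
Multiplying these and using $\kappa\asymp1$ gives
\[
|x_i|\,h_i^+=(1-\theta)\,|x_i|\,h_i+\theta\cdot O(\rho\eps+\delta M).
\]
Let $C_1$ be the implied constant. Fix $\rho\le1/(2C_1)$ and put $A=2C_1$. Taking absolute values and the maximum over $i\in S$, we get
\begin{equation}\label{eq-rec}
\eps^+\le\Big(1-\frac\theta2\Big)\eps+\frac\theta2\,A\delta M .
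\end{equation}
When $A\delta\le\rho$, the right side is a convex combination of two numbers that are at most $\rho L$. So every iterate is a configuration with $\eps\le\rho L$, and \eqref{eq-rec} holds at every step. After $N$ steps, $\eps\le A\delta M+(1-\theta/2)^N\rho L$. For $N=\infty$ the bound passes to limit points.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main} and Corollary~\ref{cor-main}}

\begin{proof}
We show by induction on $t=0,\dots,s-1$ that after $t$ rounds the algorithm holds a configuration on a $t$-element set $\mT_t$, whose values $\eps_t,M_t$ of $\eps,M$ satisfy
\begin{equation}\label{eq-ind}
\eps_t\le(A+1)\,\delta M_t,\qquad |x_i|\ge M_t/2\quad\text{for all }i\in\mT_t .
\end{equation}
For $t=0$ there is nothing to prove.

Assume \eqref{eq-ind} for some $t<s$. Proposition~\ref{prop-loc} applies with $\lambda\le(A+2)\delta$. Since $\max|R|\ge M_t/2>\gamma$, round $t+1$ takes place. It selects a point within $O(\sqrt\delta)$ of a frequency $\tau_k$ with $k\notin\mT_t$ and $M_t/2\le|x_k|\le M_t$. Set $T(t+1)=k$.

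In the enlarged configuration, $|x_i|\ge M_t/2$ for all $i\in\mT_{t+1}$, the largest missing amplitude is $M_{t+1}\le M_t$, and $\eps=O(\sqrt\delta\,M_t)\le\rho M_t$. Proposition~\ref{prop-slide} with $L=M_t$ yields
\begin{equation}\label{eq-round}
\eps_{t+1}\le A\delta M_{t+1}+e^{-\theta N/2}M_t .
\end{equation}
If $t+1<s$, the choice of $N$ makes the last term at most $\delta x_{\min}\le\delta M_{t+1}$. This completes the induction.

If $t+1=s$, then $M_s=0$, and $M_{s-1}\le2x_{\min}$ because every amplitude is at least $M_{s-1}/2$ in modulus. So \eqref{eq-round} gives $\eps_s\le2e^{-\theta N/2}x_{\min}$. Dividing the bounds on $\eps_t$ by $m\ge n/2$ restores the original units and proves the theorem.

After round $s$, \eqref{eq-c} gives $\max|R|=O(\eps_s)=O(e^{-\theta N/2}x_{\min})$. The algorithm therefore stops there under either hypothesis of the corollary, and $\eps_s=0$ when $N=\infty$.
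\end{proof}

\section{Analysis with Incomplete Measurements}\label{sec-sub}

It is enough to check Proposition~\ref{prop-kernel} for the subsampled kernel, which we do by uniform concentration as in \cite[Lemma~3.1]{HHWZ}. We use two classical inequalities of Bernstein.
\begin{itemize}
\item If $X_\ell$ are independent, real and centered, with $|X_\ell|\le b$ and $\sum\mathbb EX_\ell^2\le v$, then $\mathbb P(|\sum X_\ell|>z)\le2\exp\big(-z^2/(2v+2bz/3)\big)$ \cite{BLM}.
\item If $H(u)=\sum_{|\ell|\le 2m}c_\ell e^{2\pi j\ell u/m}$, then $\|H'\|_\infty\le4\pi\|H\|_\infty$ \cite{Zygmund}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm-sub}]
Put $\zeta=\sqrt{\log n/(np)}$, so that $s\zeta\le c^{-1/2}$ is small. The subsampled kernel is
\[
\tilde K=\frac{K+H}{1+H(0)},\qquad H(u)=\sum_\ell\Big(\frac{B_\ell}{p}-1\Big)\sigma_\ell e^{2\pi j\ell u/m}.
\]
Fix $u$ and pair the terms $\pm\ell$. As $\sigma_\ell\le1/m$ and $\sum\sigma_\ell=1$, the first inequality applies with $b=v=4/(mp)$. It gives $H(u)=O(\zeta)$ with probability at least $1-n^{-4}$. With probability at least $1-n^{-2}$, this holds at all points of a uniform grid of size $13m$. By the second inequality, $\|H\|_\infty$ is at most twice its maximum on the grid, and $H',H''$ are $O(\|H\|_\infty)$. Hence
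\[
\|\tilde K^{(q)}-K^{(q)}\|_\infty=O(\zeta),\qquad q=0,1,2.
\]
Property (i) holds for $\tilde K$ because its weights form a symmetric probability vector. The function $\tilde K-K$ is even and vanishes at $0$, so it is $O(\zeta\min\{|u|^2,1\})$, and (ii) persists. The sum in (iii) grows by $O(s\zeta)$, so (iii) holds with $\delta=(n\Delta)^{-4}+s\zeta$. The rest of Section~\ref{sec-main} applies unchanged.
\end{proof}

\section{Other Related Works \& Discussion}\label{sec-discuss}

\paragraph{Origin of the ingredients}
The bound on $\beta$ in Lemma~\ref{lem-dec} is the usual diagonal dominance argument, familiar from \cite{Tropp,CF}. The peak comparison in Proposition~\ref{prop-loc} is a condensed form of the one in \cite{HHWZ}. The gradient formula in Proposition~\ref{prop-slide} is that of variable projection \cite{GP}.

The closest relative of our sliding analysis outside \cite{HHWZ} is due to Ferreira Da Costa and Chi \cite{FC}. They also write the gradient through kernel sums, scale it by the kernel's curvature and the squared amplitudes, and obtain an entrywise contraction. They work with the Hessian, assume that all spikes are being fitted, and require $n\Delta\gtrsim\sqrt{\dynx}$. The recursion \eqref{eq-rec} needs no Hessian and accounts for missing spikes through its last term.

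\paragraph{Greedy methods with refinement}
Local refinement between selections also appears in locally optimized OMP \cite{FL}, Newtonized OMP \cite{NOMP} and the sliding Frank--Wolfe algorithm \cite{SFW}. Lemma~\ref{lem-dec} does not depend on how the configuration was produced, so it may help in analyzing other refinement rules. We have not tried to optimize the constant $c$, and we have not revisited the results of \cite{HHWZ} on OMP without sliding or on grid implementations.

\end{document}
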